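\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qlbar}{\overline{\Q}_\ell}
\newcommand{\Qbr}{\breve{\Q}_p}
\newcommand{\Sord}{S^{\mathrm{ord}}}
\newcommand{\Gder}{G^{\mathrm{der}}}
\newcommand{\Gad}{G^{\mathrm{ad}}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\Ft}{\widetilde{F}}
\newcommand{\kum}[1]{\widehat{#1^{\times}}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

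\title{A short proof of the Andr\'e--Pink--Zannier theorem of Lam--Shankar in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lam and Shankar on the Zariski density of infinite subsets of prime-to-$p$ Hecke orbits, for ordinary function field points with big monodromy on Shimura varieties of Hodge type. We count multiplicative relations between Serre--Tate classes in two ways. The argument needs no adelic open image theorem, degree bounds, Hecke-stable subvarieties, Weyl special points or rigidity of formal groups. It applies to whole prime-to-$p$ isogeny classes over any finitely generated extension of $\overline{\F}_p$.
\end{abstract}

\section{Introduction}

The Andr\'e--Pink--Zannier conjecture predicts that a subvariety of a complex Shimura variety in which points of a single Hecke orbit are dense is weakly special. For Shimura varieties of abelian type it is a theorem of Richard--Yafaev \cite{RY}. Lam and Shankar \cite{LS} proved an analogue in characteristic $p$. The purpose of this article is to give a simpler proof of their result.

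Let $k=\overline{\F}_p$. Let $(G,X)$ be a Shimura datum of Hodge type with $\Gad$ simple over $\Q$, and let $K=K_pK^p$ be a neat level with $K_p$ hyperspecial. We write $S$ for the geometric special fiber, at a prime above $p$, of the integral canonical model, and we put $n=\dim S$. The Hodge embedding gives an abelian scheme $A$ over $S$, whose $\ell$-adic Tate module ($\ell\ne p$) comes from a representation $\rho_\ell$ with values in $G(\Q_\ell)$. Let $\Sord$ be the open locus where $A$ is ordinary.

\begin{defn}
Let $L$ be a finitely generated extension of $k$. A point $x\in S(L)$ has \emph{big monodromy} if, for some $\ell\neq p$, the Zariski closure of $\rho_\ell(\mathrm{Gal}(L^{\sep}/L))$ contains $\Gder_{\Q_\ell}$. An irreducible variety mapping to $S$ has big monodromy if its generic point does.
\end{defn}

\begin{theorem}\label{thm:main}
Let $x\in \Sord(L)$ have big monodromy. Let $\Sigma\subset S(\overline L)$ be a set of points whose abelian varieties are prime-to-$p$ isogenous to $A_x$. Then each positive-dimensional irreducible component of the Zariski closure of $\Sigma$ is a connected component of $S_{\overline L}$.
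\end{theorem}

Thus $\Sigma$ is dense in every connected component that contains infinitely many of its points. When $L$ has transcendence degree one and $\Sigma$ lies in the prime-to-$p$ Hecke orbit of $x$, this is the main theorem of Lam--Shankar \cite[Theorem 1.2]{LS}. (They work with correspondences that preserve connected components, so that no isolated points occur.) We allow $L$ to have any transcendence degree, and our isogenies need not respect polarizations or tensors.

In \cite{LS} the following statement, their Theorem 1.3, is proved first. Here it is a consequence of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:curve}
Let $C\subset S$ be an irreducible curve that meets $\Sord$ and has big monodromy. Let $\tau_i$ be prime-to-$p$ Hecke correspondences with $\deg\tau_i\to\infty$, and let $C_i$ be a union of irreducible components of $\tau_i(C)$. Then the Zariski closure of $\bigcup_iC_i$ contains every connected component of $S$ that meets $C_i$ for infinitely many $i$.
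\end{theorem}

\subsection{An application: isogenous Jacobians}

For $g\ge4$ the Torelli locus has dimension $3g-3<g(g+1)/2$. Applying Theorem \ref{thm:main} to the Siegel variety, we obtain the following form of \cite[Corollary 1.7]{LS}.

\begin{corollary}
Let $B/L$ be an ordinary principally polarized abelian variety of dimension $g\geq4$ with big monodromy. Up to isomorphism, only finitely many Jacobians over $\overline L$ are prime-to-$p$ isogenous to $B$.
\end{corollary}

\subsection{Outline of the proof of Theorem \ref{thm:main}}

An ordinary abelian variety over a separably closed field $E$ has Serre--Tate classes in $\varprojlim E^\times/E^{\times p^m}$. The $\Z_p$-module that they span depends only on the $p$-divisible group. Let $V$ be a positive-dimensional component of the closure of $\Sigma$, with generic point $y$.
\begin{enumerate}
\item All points of $\Sigma$ have the same $p$-divisible group over $F=L^{\sep}$. Hence there is a separable extension $\Ft/F$, containing the function field of $V$, over which the classes of $x$ and of $y$ span the same module.
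\item By big monodromy, the classes of $x$ have rank at least $n$, and over the function field of $V$ they are independent of those of $y$ (Theorem \ref{thm:indep}). So at least $n$ independent relations appear on passing to $\Ft$.
\item An elementary argument with logarithmic differentials shows that at most $\dim V$ independent relations can appear (Theorem \ref{thm:ax}). Hence $\dim V\ge n$.
\end{enumerate}

\subsection{Prior and related work}

The only earlier proof that we know is that of \cite{LS}. It reduces to maximal adelic monodromy using \cite{BGP,CHT}, and bounds the degrees of Hecke translates of $V$ to make $V$ Hecke-stable. It then constructs Weyl special points on $V$ and applies Chai's rigidity theorem \cite{Chai08} to show that $V$ is Tate-linear. It concludes with D'Addezio's parabolicity theorem \cite{DA23}, and a further specialization argument passes from curves to points.

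Of these steps we keep only the appeal to parabolicity, together with the independence of $\ell$ that accompanies it (Theorem \ref{thm:input}). This is a deep input, but it concerns the monodromy of a single abelian scheme and says nothing about isogeny classes. Everything else in \cite{LS} listed above is replaced by steps (1) and (3) and an application of Goursat's lemma. We use no result of \cite{LS}.

Several of the ideas have earlier sources. Descent to the fields $F^{p^m}$ and passage to a large separably closed field come from the work of Abramovich--Voloch \cite{AV} and Hrushovski \cite{Hru} on the Mordell--Lang conjecture. Buium \cite{Bui} studied isogeny classes in characteristic zero by differential algebra. Theorem \ref{thm:ax} is modeled on Ax's argument \cite{Ax} with logarithmic forms; see Kowalski \cite{Kow} for other versions in characteristic $p$. Serre--Tate classes over separably closed fields appear in Voloch \cite{Vol}. Their relation to monodromy is due to Chai \cite{Chai03}, and it was combined with parabolicity by van Hoften \cite{vH} and Jiang \cite{Jia}. As Chai's manuscript is unpublished, we prove the form we need (Proposition \ref{prop:chai}). The use of rational Frobenius elements to compare the simple factors of $\Gad_{\Qlbar}$ follows \cite{vH}.

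\subsection{Organization of the paper}

Section 2 states the results that we quote and defines Serre--Tate classes. Sections 3 and 4, which are independent of each other, carry out steps (2) and (3). In Section 5 we prove Theorems \ref{thm:main} and \ref{thm:curve}.

\section{Setup}

Let $B$ be an ordinary abelian scheme over a smooth connected $k$-variety $Z$, and fix a base point $z\in Z(k)$. The \emph{$\ell$-adic monodromy group} of $B$ is the Zariski closure of the image of $\pi_1(Z)=\pi_1(Z,z)$ in $\GL(V_\ell B_z)$.

Put $\Qbr=W(k)[1/p]$ and $M=H^1_{\mathrm{cris}}(B_z)[1/p]$, and let $M_0\subset M$ be the part of slope $0$. The relative crystalline $H^1$ of $B$ is an overconvergent $F$-isocrystal on $Z$. Let $P\subset\Gamma\subset\GL(M)$ be the Tannakian monodromy groups of the underlying isocrystal, in the convergent and the overconvergent category respectively. These are geometric monodromy groups, and can also be computed on any model over a finite field. Let $U$ be the kernel of the action of $P$ on $M_0\oplus M/M_0$.

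\begin{theorem}\label{thm:input}
With this notation, the following hold.
\begin{enumerate}
\item The identity components of $\Gamma$ and of the $\ell$-adic monodromy groups, $\ell\ne p$, are semisimple and all have the same dimension.
\item The group $P$ is the stabilizer of $M_0$ in $\Gamma$, and $P^\circ$ is parabolic in $\Gamma^\circ$.
\item The group $P/U$ is reductive. It is the Zariski closure of $\pi_1(Z)$, acting on $M_0\oplus M/M_0$ through the $p$-adic Tate modules of $B$ and its dual.
\end{enumerate}
\end{theorem}

For (1), see \cite[3.4.13]{Del}, \cite{Pal} and \cite[Theorem 1.2.1]{DA20}. Part (2) is \cite[Theorem 1.1.1]{DA23}. Part (3) is \cite[Proposition 3.7]{Crew} together with \cite[Theorem 1.1.2]{DA23}. It follows that $U$ is the unipotent radical of $P^\circ$, and that it consists of the elements of $\Gamma^\circ$ that preserve $M_0$ and act trivially on $M_0\oplus M/M_0$.

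\subsection{Shimura varieties}

Shrinking $K^p$ does not affect our theorems, so we take it as small as we like. We use three standard facts.
\begin{enumerate}
\item[(S1)] The scheme $S$ is smooth of pure dimension $n$, and $A$ is pulled back along a finite unramified morphism from $S$ to a Siegel moduli scheme (\cite[Proposition 2.3.5]{Kis10}; see \cite{KM} for $p=2$).
\item[(S2)] The inverse limit $\widetilde S$ over all prime-to-$p$ levels is a $K^p$-torsor over $S$, defined over a finite field. It gives rise to the representations $\rho_\ell$. The action of $K^p$ extends to $G(\mathbb A^{f,p})$, which acts by changing the trivialization of the prime-to-$p$ rational Tate module. In particular, Hecke translates have prime-to-$p$ isogenous abelian varieties.
\item[(S3)] At an ordinary point over a finite field, the image of Frobenius under $\rho_\ell$ is conjugate in $G(\Qlbar)$ to an element of $G(\Q)$.
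\end{enumerate}
For (S3), Noot \cite{Noot} shows that the point has a lift to characteristic zero whose abelian variety is isogenous to the canonical lift. The Frobenius endomorphism therefore acts on the rational homology of the lift. It fixes the tensors defining $G$, because it does so $\ell$-adically. See also \cite[Corollary 2.3.1]{Kis17}.

For a morphism $Z\to\Sord$, Theorem \ref{thm:input}(1) shows that the identity component of the $\ell$-adic monodromy group lies in $\Gder$. So the monodromy is big exactly when this group has dimension $\dim\Gder$. This condition is independent of $\ell$, and it is unchanged by isogenies and by finite extensions of $k(Z)$.

\begin{lemma}\label{lem:rational}
In Theorem \ref{thm:main}, every $s\in\Sigma$ is defined over $F=L^{\sep}$, and $A_s[p^\infty]\cong A_x[p^\infty]$ over $F$.
\end{lemma}
\begin{proof}
The abelian variety $A_s$ is the quotient of $A_x$ by a finite subgroup of order prime to $p$. Such a subgroup is \'etale, so it is defined over $F$. Polarizations and prime-to-$p$ level structures descend along purely inseparable extensions. Hence the image of $s$ in the Siegel scheme is $F$-rational, and so is $s$, by (S1).
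\end{proof}

\subsection{Serre--Tate classes}

For a reduced local $\F_p$-algebra $R$, put
\[
\kum{R}=\varprojlim_m R^\times/R^{\times p^m}.
\]
We write this $\Z_p$-module additively. It is $p$-adically complete and separated. As $R^\times$ has no $p$-torsion, $\kum R$ is torsion-free, and $\kum R/p=R^\times/R^{\times p}$. Thus $\dlog\colon\kum R\to\Omega^1_R$ is defined. A separable field extension $E'/E$ induces an injection $\kum E\to\kum{{E'}}$.

Let $B$ be an ordinary abelian scheme over an $\F_p$-scheme. Its connected--\'etale sequence has the form
\[
0\to\Hom(T',\mu_{p^\infty})\to B[p^\infty]\to T\otimes\Q_p/\Z_p\to0
\]
for $\Z_p$-local systems $T$ and $T'$. Put $\Lambda=T\otimes T'$. Tensoring with $T'$ and pushing out along evaluation gives an extension
\begin{equation}\label{eq:ext}
0\to\mu_{p^\infty}\to\mathcal E\to\Lambda\otimes\Q_p/\Z_p\to0.
\end{equation}
Suppose that the base is a reduced strictly henselian local ring $R$. For $\chi\in\Lambda$, the fiber of $\mathcal E[p^m]$ over $\chi/p^m$ is a $\mu_{p^m}$-torsor, and so has a Kummer class in $R^\times/R^{\times p^m}$. These classes define a homomorphism
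\[
q\colon\Lambda\to\kum R,
\]
whose image we denote by $Q_R(B)$. The map $q$ is functorial in $R$, and $Q_R(B)$ depends only on $B[p^\infty]$. If $R$ is complete noetherian with residue field $k$, then $\kum R=1+\mathfrak m_R$ and $q$ is the usual Serre--Tate parameter \cite[Appendix]{Mes}, \cite{Katz}.

For $B$ over a smooth connected variety $Z$, we write $Q(B/Z)=Q_{k(Z)^{\sep}}(B)$ and denote its rank by $r(B/Z)$. Since $q$ is Galois equivariant, $Q(B/Z)$ is a quotient of the $\pi_1(Z)$-module $\Lambda$.

\begin{lemma}\label{lem:KS}
Let $E\supset k$ be separably closed and let $y\in\Sord(E)$. Then $\dlog Q_E(A_y)$ spans the image of $y^*\Omega^1_S\to\Omega^1_E$. In particular, $r(A/Y)\ge\dim Y$ for every smooth connected locally closed subvariety $Y\subset\Sord$.
\end{lemma}
\begin{proof}
The point $y$ factors through the strict henselization $R$ of $S$ at some ordinary closed point $z$. By the Serre--Tate theorem \cite[Theorem 2.1]{Katz}, the equicharacteristic deformation ring of $A_z$ is $k[[q_{ij}-1]]$, where the $q_{ij}$ are the values of $q$ on a basis of $\Lambda$. By (S1), this ring surjects onto the completion of $R$. Nakayama's lemma now shows that $\dlog Q_R(A)$ generates $\Omega^1_R$, and we pull back to $E$. For the last claim take $E=k(Y)^{\sep}$.
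\end{proof}

\section{Independence of Serre--Tate classes}

\begin{setup}\label{setup}
Let $C$ be a smooth connected $k$-variety and $x\colon C\to\Sord$ a morphism. Let $Z\subset C\times\Sord$ be a connected locally closed subvariety, smooth over $C$ of relative dimension $d\geq1$. We also write $x$ for the composite $Z\to C\to\Sord$, and we write $y\colon Z\to\Sord$ for the second projection. We assume that both $x$ and $y$ have big monodromy.
\end{setup}

Our goal in this section is the following.

\begin{theorem}\label{thm:indep}
In Setup \ref{setup}:
\begin{enumerate}
\item $r(A_x/C)\ge n$;
\item for every open subgroup $\Delta\subset\pi_1(Z)$, the $\Delta$-modules $Q(A_x/Z)\otimes\Q_p$ and $Q(A_y/Z)\otimes\Q_p$ have no nonzero common subquotient.
\end{enumerate}
\end{theorem}

\subsection{The kernel of $q$}

Let $B/Z$ be any ordinary abelian scheme as at the start of Section 2. We have $M_0=\Hom(T,\Qbr)$ and $M/M_0=T'\otimes\Qbr$. So $u\mapsto u-1$ identifies $U$ with a subspace of $\Hom(M/M_0,M_0)=\Hom(\Lambda,\Qbr)$.

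\begin{proposition}[Chai]\label{prop:chai}
The kernel of $\Lambda\to Q(B/Z)$ is the annihilator of $U$ in $\Lambda$.
\end{proposition}
\begin{proof}
Both submodules are stable under $\pi_1(Z)$. It therefore suffices to show, for each stable submodule $\Lambda'\subset\Lambda$, that $q(\Lambda')=0$ if and only if $U$ annihilates $\Lambda'$. Let $\mathcal E'$ be the pullback of \eqref{eq:ext} to $\Lambda'\otimes\Q_p/\Z_p$.

By definition, $q(\Lambda')=0$ if and only if $\mathcal E'$ splits over $k(Z)^{\sep}$. A splitting over a field is unique, so it descends to $k(Z)$, and it then extends to the normal variety $Z$. As $q$ takes values in a torsion-free group, a splitting up to isogeny is enough. The Dieudonn\'e functor over $Z$ is fully faithful \cite[Th\'eor\`eme 4.1.1]{BM}. Hence $q(\Lambda')=0$ if and only if the extension of $F$-isocrystals attached to $\mathcal E'$ splits.

We may forget Frobenius in this condition. Indeed, the splittings of the underlying isocrystal, if there are any, form a finite-dimensional affine space over $\Qbr$ with a semilinear Frobenius $\varphi$. This space has a fixed point, because $\varphi-1$ is surjective on every $F$-isocrystal over $k$.

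By the construction of $\mathcal E'$, its isocrystal corresponds to a subquotient $D$ of the $P$-module $M\otimes(M/M_0)^\vee$, with an exact sequence
\[
0\to\Hom(\Lambda',\Qbr)\to D\to\Qbr\to0.
\]
An element $u\in U$ acts trivially on the two ends, and adds $u|_{\Lambda'}$ to any lift of $1$. Since $P/U$ is reductive, the sequence splits if and only if $U$ acts trivially on $D$, that is, if and only if $U$ annihilates $\Lambda'$.
\end{proof}

\subsection{The monodromy of the pair}

We return to Setup \ref{setup}. This is the one place where the simplicity of $\Gad$ is used.

\begin{proposition}\label{prop:pair}
The $\ell$-adic monodromy group of $A_x\times A_y$ over $Z$ has dimension $2\dim\Gder$.
\end{proposition}
\begin{proof}
Write $\Gad=\mathrm{Res}_{N/\Q}G_1$, with $N$ a number field and $G_1$ absolutely simple. Over $\Qlbar$, the group $\Gad$ is a product of simple adjoint groups $G_\sigma$ indexed by the embeddings $\sigma\colon N\to\Qlbar$. Its Lie algebra $\g$ splits accordingly as $\bigoplus_\sigma\g_\sigma$.

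Choose a model $Z_0$ of $(Z,x,y)$ over a finite field. Let $H$ be the Zariski closure of the image of $\pi_1(Z_0)$ in $(\Gad\times\Gad)_{\Qlbar}$. It surjects onto both factors. The closure of the image of $\pi_1(Z)$ is normal in $H$ with commutative quotient, so it suffices to prove that $H$ is the whole product.

Suppose not. By Goursat's lemma, the projection of $H$ to some $G_\sigma\times G_{\sigma'}$ is the graph of an isomorphism. Thus $\tr(h_1|\g_\sigma)=\tr(h_2|\g_{\sigma'})$ for all $(h_1,h_2)\in H$. Take $(h_1,h_2)$ to be a Frobenius element. By (S3), $h_1$ and $h_2$ are conjugate to elements of $\Gad(\Q)$; let $a_1,a_2\in N$ be the traces of these elements on the $N$-vector space $\g$. Then $\sigma(a_1)=\sigma'(a_2)$. So $a_1$ and $a_2$ have the same minimal polynomial, and hence the same trace to $\Q$. In other words,
\begin{equation}\label{eq:trace}
\tr(h_1|\g)=\tr(h_2|\g).
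\end{equation}
By Chebotarev's theorem, \eqref{eq:trace} holds on all of $\pi_1(Z_0)$.

Let $Y$ be a connected component of a nonempty closed fiber of $Z\to C$. It is a smooth $d$-dimensional subvariety of $\Sord$ on which $x$ is constant. By \eqref{eq:trace}, the $\ell$-adic monodromy group of $A/Y$ has constant trace on $\g$. A maximal torus of its identity component then acts trivially on $\g$, and so is central in $G$. That identity component is semisimple, so it is trivial. By Theorem \ref{thm:input}(1) we have $U=0$ for $A/Y$, and so $r(A/Y)=0$ by Proposition \ref{prop:chai}. This contradicts Lemma \ref{lem:KS}, as $d\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indep}]
(1) Let $S'$ be the connected component of $\Sord$ containing $x(C)$, and choose compatible base points. The group $\Gamma$ of $A_x/C$ is contained in that of $A/S'$, and both have dimension $\dim\Gder$. So they have the same identity component, and hence the same subgroup $U$. Proposition \ref{prop:chai} and Lemma \ref{lem:KS} give $r(A_x/C)=r(A/S')\ge n$.

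(2) We use subscripts $x,y$ for the objects attached to $A_x/Z$ and $A_y/Z$. By Proposition \ref{prop:pair} and Theorem \ref{thm:input}(1), the group $\Gamma^\circ$ of $A_x\times A_y$ is $\Gamma_x^\circ\times\Gamma_y^\circ$. By Theorem \ref{thm:input}(2) and (3), after shrinking $\Delta$ its Zariski closure is the reductive group $P_x^\circ/U_x\times P_y^\circ/U_y$. Both factors act trivially on a common subquotient, and hence so does $\Delta$.

If this subquotient is nonzero, then semisimplicity provides a $\Delta$-invariant $\chi\in\Lambda_x$ with $q(\chi)\ne0$. By Proposition \ref{prop:chai}, $\chi$ is a nonzero $P_x^\circ$-invariant linear form on $U_x$. But $U_x$ is the unipotent radical of a parabolic subgroup, so the weights of a maximal torus of $P_x^\circ$ on it are roots, and none is trivial. This is a contradiction.
\end{proof}

\section{A bound on the number of relations}

Let $k\subset F\subset\Ft$ be separably closed fields, with $\Ft/F$ separable. Recall that separability means that $F$ and $\Ft^{p^m}$ are linearly disjoint over $F^{p^m}$ for every $m$. Put
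\[
\kappa=\bigcap_m\Ft^{p^m}.
\]
This field is perfect. It is even algebraically closed: if $a\in\Ft$ is separable algebraic over $\kappa$, then $\kappa(a)=\kappa(a^{p^m})\subset\Ft^{p^m}$ for all $m$.

\begin{theorem}\label{thm:ax}
Let $x\in\Sord(F)$ and $y\in\Sord(\Ft)$ satisfy $Q_{\Ft}(A_x)=Q_{\Ft}(A_y)$. Let $d$ be the transcendence degree of $F(y)/F$, and let $E$ be the separable closure of $\kappa F(y)$ in $\Ft$. Then the $\Z_p$-module
\[
J=\ker\bigl(\kum E\to\kum{\Ft}\bigr)
\]
is generated by at most $d$ elements.
\end{theorem}

\begin{proof}
The extension $F(y)/F$ is separable and $\kappa$ is perfect. So $\Omega^1_{E/F}$ is spanned by the image of $y^*\Omega^1_S$ and has dimension $e\le d$. By Lemma \ref{lem:KS} it is spanned by $\dlog Q_E(A_y)$. The hypothesis gives $Q_E(A_y)\subset Q_E(A_x)+J$, and $\dlog Q_E(A_x)$ vanishes in $\Omega^1_{E/F}$ because $x$ is defined over $F$. We may therefore choose $u_1,\dots,u_e\in J$ such that the forms $\dlog u_i$ are a basis of $\Omega^1_{E/F}$. We will show that the $u_i$ generate $J$.

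\medskip\noindent\emph{Descent.} For $m\ge1$ put $E_m=E\cap\Ft^{p^m}$. Every element of $J$ is represented modulo $p^m$-th powers by an element of $E_m^\times$. Applying this to the $u_i$ shows that $\Omega^1_{E/E_mF}=0$, that is, $E=E_mF\cdot E^p$. Iterating gives $E=E_mF\cdot E^{p^m}=E_mF$. By linear disjointness,
\begin{equation}\label{eq:descent}
E=E_m\otimes_{F^{p^m}}F,\qquad\text{and hence}\qquad
\Omega^1_{E/F}=\Omega^1_{E_m/F^{p^m}}\otimes_{E_m}E.
\end{equation}
Now let $u\in J$, and write
\[
\dlog u=\sum_i a_i\dlog u_i,\qquad a_i\in E.
\]
All the forms in this equation lie in the $E_m$-structure given by \eqref{eq:descent}, so $a_i\in E_m$. This holds for every $m$, so $a_i\in\kappa$.

\medskip\noindent\emph{The coefficients lie in $\F_p$.} Represent $u$ and $u_j$ modulo $p$-th powers by $v,v_j\in E_1^\times$. Let $\partial_i$ be the $F$-derivation of $E$ with $\partial_iv_j=\delta_{ij}v_j$. The derivation $\partial_i^p$ takes the same values on the $v_j$, so $\partial_i^p=\partial_i$. We have $\partial_iv=a_iv$, and $\partial_ia_i=0$ since $\kappa$ is a perfect subfield of $E$. Thus $a_i^pv=\partial_i^pv=a_iv$, and $a_i\in\F_p$.

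\medskip\noindent\emph{Conclusion.} Lift the $a_i$ to integers. The element $w=v\prod v_i^{-a_i}$ of $E_1$ has zero differential over $F$, so it lies in $E^pF=E^p\otimes_{F^p}F$. By \eqref{eq:descent} with $m=1$, this subfield meets $E_1$ in $E^p$. Hence $u-\sum a_iu_i\in p\kum E\cap J$. As $\kum{\Ft}$ is torsion-free, $p\kum E\cap J=pJ$. We have shown that $J=\sum\Z u_i+pJ$. Since $\kum E$ is $p$-adically separated, successive approximation gives $J=\sum\Z_pu_i$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:curve}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $F=L^{\sep}$. By Lemma \ref{lem:rational}, we may take the closure of $\Sigma$ in $S_F$. Let $V$ be an irreducible component of dimension $d\ge1$. We must show that $d\ge n$. The ordinary rational points $\Sigma\cap V$ are dense in $V$, so $V$ is generically smooth and generically ordinary. Replace $V$ by a smooth affine dense open subset contained in $\Sord_F$, and replace $\Sigma$ by $\Sigma\cap V$.

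\medskip\noindent\emph{Spreading out.} Choose $s_1\in\Sigma$. After a finite separable extension of $L$, both $V$ and $s_1$ are defined over $L$. Spread them out to a smooth scheme $Z\subset C\times\Sord$ with a section, over a smooth connected variety $C$ with function field $L$ on which $x$ is defined. On the section, the second projection is $s_1$, which has big monodromy because $A_{s_1}$ is isogenous to $A_x$. Restriction to the section therefore shows that we are in Setup \ref{setup}.

\medskip\noindent\emph{The field $\Ft$.} Let $F^\Sigma$ be the ring of $F$-valued functions on $\Sigma$, and let $y\in V(F^\Sigma)$ be the tautological point. A finite projective $F^\Sigma$-module is the product of its fibers at the points of $\Sigma$. So the isomorphisms of Lemma \ref{lem:rational} assemble to an isomorphism $A_y[p^\infty]\cong A_x[p^\infty]$ over $F^\Sigma$.

As $\Sigma$ is dense in the irreducible variety $V$, some ultrafilter on $\Sigma$ contains $\Sigma\cap V'$ for every nonempty open $V'\subset V$. Let $F'$ be the corresponding ultrapower of $F$, a quotient field of $F^\Sigma$. Working coordinate by coordinate, one sees that $F'$ is separably closed and that $F$ is linearly disjoint from $F'^{\,p^m}$ over $F^{p^m}$. By the choice of ultrafilter, $y\in V(F')$ is the generic point of $V$. Thus $F(y)=F(V)$, which is algebraic over $k(Z)$.

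Let $\Ft$ be the algebraic closure of $F(y)$ in $F'$. It is separably closed and separable over $F$. An element of $\Ft$ that is a $p^m$-th power in $F'$ is one in $\Ft$, so $\kum{\Ft}$ injects into $\kum{{F'}}$. The isomorphism of $p$-divisible groups over $F'$ now gives
\[
Q_{\Ft}(A_x)=Q_{\Ft}(A_y).
\]
Call this module $Q$. Since $\Ft/F$ is separable, its rank is $r(A_x/C)$, which is at least $n$ by Theorem \ref{thm:indep}(1).

\medskip\noindent\emph{Counting relations.} Let $\kappa$, $E$ and $J$ be as in Section 4, and embed $\Ft$ in an algebraic closure of $k(Z)$. The field $\kappa$ is algebraically closed and has a finite transcendence basis over $k$. The automorphisms of $\overline{k(Z)}/k(Z)$ fixing this basis form an open subgroup $\Delta$ of the absolute Galois group of $k(Z)$. They preserve $\kappa$ and $F(y)$, and hence $E$.

The submodules $Q_E(A_x)$ and $Q_E(A_y)$ of $\kum E$ are $\Delta$-equivariant quotients of $Q(A_x/Z)$ and $Q(A_y/Z)$. Their intersection is a torsion-free common subquotient, so it is zero by Theorem \ref{thm:indep}(2). Thus $\kum E$ contains the direct sum $Q_E(A_x)\oplus Q_E(A_y)$. Each summand maps onto $Q$, so the kernel of
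\[
Q_E(A_x)\oplus Q_E(A_y)\longrightarrow Q
\]
has rank at least that of $Q$. This kernel is contained in $J$, and Theorem \ref{thm:ax} gives
\[
n\le\operatorname{rank}Q\le\operatorname{rank}J\le d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
Let $S^\circ$ be a connected component of $S$ meeting infinitely many $C_i$. Passing to a subsequence and to irreducible components, we may assume that every $C_i$ lies in $S^\circ$. Let $L=k(C)$, let $x\in S(L)$ be the generic point of $C$, and fix a lift $\tilde x\in\widetilde S(\overline L)$. For each $i$ there is an element $h_i$ of the double coset defining $\tau_i$ such that the image $s_i\in S(\overline L)$ of $\tilde xh_i$ lies on $C_i$. By Theorem \ref{thm:main}, it suffices to show that the set $\{s_i\}$ is infinite.

Suppose that $s_i=s_j$. Then $h=h_jgh_i^{-1}$ fixes $\tilde x$ for some $g\in K^p$. So $h$ is induced by a self-quasi-isogeny of $A_x$, which is defined over a finite extension of $L$. By big monodromy, each component $h_\ell$ commutes with $\Gder$, and therefore $h$ is central. It follows that $\deg\tau_i=\deg\tau_j$. Since $\deg\tau_i\to\infty$, each point occurs only finitely often among the $s_i$.
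\end{proof}

\end{document}
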